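# Return probabilities of singular random walks and the geometry of unimodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compactly generated, unimodular, locally compact group. Let $\mu$ be a symmetric probability measure whose support is compact and generates a dense subgroup of $G$. We do not assume that $\mu$ has a density; it may have finite support.

We prove that the probability that the associated random walk is near the identity at time $2n$ is determined by $G$, up to a constant factor in its logarithm. When $G$ has polynomial growth of degree $D$, that probability is of exact order $n^{-D/2}$. In particular, Varopoulos's bounds in terms of volume growth hold without any density assumption.

## 1. An informal introduction

Consider the random walk
$$X_n=g_1g_2\cdots g_n \tag{RW}$$
on a unimodular locally compact group $G$. The steps are independent, and their common law $\mu$ is symmetric and compactly supported. We ask how fast $\mathrm P\{X_{2n}\in W\}$ decays, where $W$ is a compact neighborhood of the identity.

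The answer is classical when $G$ is discrete or $\mu$ has a well-behaved density. By theorems of Varopoulos [22] and Hebisch and Saloff-Coste [12], volume growth at least $n^D$ forces the decay $n^{-D/2}$, and exponential growth forces the decay $\exp(-cn^{1/3})$. Pittet and Saloff-Coste [19] proved that the rate is an invariant of a finitely generated group, and Gretete [10] extended this to densities on unimodular groups. Cuny and Retzlaff [6] obtained the polynomial bound whenever some convolution power of $\mu$ is nonsingular.

These theorems exclude the simplest walks on a nondiscrete group, such as random products of finitely many matrices that generate a dense subgroup. For singular measures, the general results are qualitative. Concentration functions tend to zero on noncompact groups [13], and the decay is exponential exactly when $G$ is nonamenable [4]. Guivarc'h and Raja [11] treat recurrence on linear groups. Sharp rates come from local limit theorems for particular classes, notably nilpotent Lie groups [3] and groups of Euclidean motions [2, 21]. To our knowledge, it has remained open whether the density assumption can be removed in general.

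We show that it can:

- For every $G$, the logarithm of the return probability is independent of $\mu$, up to constant factors.
- If $G$ has polynomial growth, the return probability itself is independent of $\mu$, up to constant factors.

No Diophantine or spectral gap condition is imposed.

Our starting point is an idea of Khoshnevisan and Kim [14, Sections 12 and 14]. They obtain bounds for stochastic heat equations that hold for every admissible Lévy generator on a connected locally compact Abelian group. They use structure theory to split off a compact factor, and then observe that averaging over that factor decreases an $L^2$ energy. We too use structure theory to construct an averaging operation that satisfies an energy inequality. In our setting the compact factor is not normal, and one must also average along the Lie factor, in a way that depends on the support of $\mu$.

**Remark 1.1.** Here is the argument in words. Suppose that the return probability is $\exp(-h)$, and condition the walk to return. The laws of the conditioned walk have total Dirichlet energy $O(h)$ in the directions of $\mu$. After averaging, they have total energy $O(h)$ in all directions, and consequently entropy $O(h)$. One of them is therefore almost invariant and is essentially carried by a set of volume $\exp O(h)$. Such a function forces every other walk to return with probability at least $\exp(-O(h))$.

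## 2. Main results

Throughout, $G$ is a second countable, compactly generated, unimodular, locally compact group, with identity $e$ and Haar measure $m$. We call a probability measure $\mu$ *admissible* if it is symmetric and its support is compact and generates a dense subgroup. We write $\mu^n$ for convolution powers, and $W$ for an arbitrary compact neighborhood of $e$.

**Theorem 2.1 (Group invariance).** *If $\mu$ and $\mu'$ are admissible, then there is a constant $C\ge1$ such that*
$$C^{-1}\big[\mu'^{\,2n}(W)\big]^{C}\le \mu^{2n}(W)\le C\big[\mu'^{\,2n}(W)\big]^{1/C}\qquad\text{for all }n\ge1.$$

Let $U$ be an open, symmetric, relatively compact neighborhood of $e$ that generates $G$, and put $V(n):=m(U^n)$. By the work of Guivarc'h, Gromov and Losert (see [12, 15]), one of two things happens. Either $V(n)\asymp n^D$ for an integer $D$, or $V(n)/n^A\to\infty$ for every $A$. In the first case we determine the exponent of the return probability.

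**Theorem 2.2 (Polynomial case).** *If $V(n)\asymp n^D$ and $\mu$ is admissible, then*
$$\mu^{2n}(W)\asymp n^{-D/2}\qquad\text{and}\qquad\sup_{x\in G}\mu^n(xW)=O(n^{-D/2}).$$

**Corollary 2.3 (Varopoulos's bounds).** *Let $\mu$ be admissible, and let $c>0$.*

1. *If $V(n)\ge cn^D$ for all $n$, then $\sup_x\mu^n(xW)=O(n^{-D/2})$.*
2. *If $V(n)\ge c\exp(cn^\alpha)$ for all $n$, where $0<\alpha\le1$, then $\sup_x\mu^n(xW)=O\big(\exp(-c'n^{\alpha/(\alpha+2)})\big)$ for some $c'>0$.*

**Remark 2.4.** Corollary 2.3 is false without unimodularity, even for densities on the affine group of the line. Our proofs use symmetry and compact support, and we make no claim without them. The comparison for densities in [10, 19] is up to a linear change of time. Theorem 2.1 gives that stronger form when the logarithm of the return probability has the order of a power of $n$, and Theorem 2.2 gives it for polynomial growth.

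The proofs are in Section 9. They use the energy inequality of Sections 5 and 6, the entropy estimate of Section 7, and the lower bound of Section 8.

## 3. Analysis on unimodular groups

Normalize $m$ so that $m(U)=1$, and write $dx$ for $m(dx)$. Let $\nu$ be the restriction of $m$ to $U$, and let $|x|$ be the word length with respect to $U$. For a finite measure $\theta$, define
$$R_\theta f(x):=\int f(xy)\,\theta(dy),\qquad R_g:=R_{\delta_g}.$$
Then $R_\theta R_{\theta'}=R_{\theta*\theta'}$. The adjoint of $R_\theta$ is $R_{\check\theta}$, where $\check\theta$ is the image of $\theta$ under inversion. The *energy* of a symmetric probability measure $\mu$ at time $n$ is
$$\mathscr E_n(\mu):=\|R_\mu^n\mathbf 1_U\|_2^2 .$$
It is nonincreasing in $n$, and $\mathscr E_0(\mu)=1$. The spectral theorem and Jensen's inequality give
$$\mathscr E_n(\mu)\ge\mathscr E_1(\mu)^n>0.\tag{3.1}$$

**Lemma 3.1.** $\mu^{2n}(W)\asymp\mathscr E_n(\mu)$.

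*Proof.* For every open, relatively compact neighborhood $A$ of $e$,
$$\|R_\mu^n\mathbf 1_A\|_2^2=\int m(A\cap Ag^{-1})\,\mu^{2n}(dg).$$
Each of $A$ and $U$ is covered by finitely many left translates of the other. Since $R_\mu$ preserves positivity and commutes with left translations, the left side is comparable to $\mathscr E_n(\mu)$. Take $A^{-1}A\subset W$ for one inequality, and $A\supset UW$ for the other. ∎

We may therefore enlarge $U$ so that it contains the supports of the measures under study. We may also divide $G$ by a compact normal subgroup.

We recall the Gleason–Yamabe structure theorem [17]: a locally compact group that is compact modulo its identity component has a largest compact normal subgroup, and the quotient by that subgroup is a Lie group. Divide $G$ by the largest compact normal subgroup of its identity component $G^\circ$. We can then assume that
$$G^\circ\text{ is a Lie group with no nontrivial compact normal subgroup.}\tag{3.2}$$

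By van Dantzig's theorem, there is an open subgroup $O$ with $O/G^\circ$ compact. Let $K$ be its largest compact normal subgroup. By (3.2), $K\cap G^\circ$ is trivial, so $K$ is profinite and commutes with $G^\circ$. The group $O/G^\circ K$ is both Lie and profinite, hence finite. Thus
$$G^\circ K\cong G^\circ\times K\text{ is an open subgroup of }G.\tag{3.3}$$

We will also use the symmetric probability measure $\omega:=\sum_{j\ge1}2^{-j}\nu^j$. Its density is positive and at most $1$. On any given compact set, some $\nu^l$ has a density that is bounded away from zero. Hence, for every compact $E\subset G$,
$$C_E^{-1}\omega\le\delta_g*\omega\le C_E\,\omega,\qquad C_E^{-1}\omega\le\omega*\delta_g\le C_E\,\omega\qquad(g\in E).\tag{3.4}$$

**Lemma 3.2.** *Let $w$ and $v\ge0$ be Borel functions with $w(x)=O(1+|x|)$, and let $l\ge1$. Suppose that $|R_gw-w|\le R_\nu^lv$ for all $g\in U$. Then, for every compact $E$,*
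$$|R_gR_\omega w-R_\omega w|\le C_{E,l}\,R_\omega v\qquad(g\in E).$$

*Proof.* We have $R_\omega w-w=\sum_{i\ge0}2^{-i}R_\nu^i(R_\nu w-w)$, so $|R_\omega w-w|\le2^lR_\omega v$. Also $R_\nu^lv\le 2^lR_\omega v$. The triangle inequality and (3.4) give the result for $g\in U$. Telescoping and (3.4) extend it to $E$. ∎

## 4. Some examples

**Example 4.1 (The real line).** Let $\mu$ be uniform on $\{\pm1,\pm\alpha\}$, with $\alpha$ irrational. If $q$ is a nonzero integer and $q\alpha$ is nearly an integer, then a slowly modulated copy of $\cos(2\pi qx)$ is almost invariant under $\mu$. It is not almost invariant under all translations. So the Dirichlet form of $\mu$ does not dominate that of a density, and the usual comparison argument fails.

However, if $\phi$ is uniform on $[0,1]$, then
$$R_\phi f(x+g)-R_\phi f(x)=\int_0^g\big[f(x+y+1)-f(x+y)\big]\,dy.$$
Thus domination is restored by a well-chosen average. Section 5 constructs such an average in general.

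**Example 4.2 (Solvable Lie groups).** Let $G$ be a connected, amenable, unimodular Lie group of exponential growth, such as $\mathrm{Sol}$. For densities, the logarithm of the return probability has order $-n^{1/3}$; see [20]. By Theorem 2.1, the same is true for the uniform measure on any finite symmetric set that generates a dense subgroup.

**Example 4.3 (Automorphisms of graphs).** Let a finitely generated group act transitively on a connected, locally finite graph, with unimodular closure in the automorphism group. Take $W$ to be the stabilizer of a vertex $o$ in that closure. Theorem 2.1 compares the probability that a random word of length $2n$ fixes $o$ with the return probability of simple random walk on the graph.

## 5. Dense subgroups

Let $H$ be a second countable locally compact group, and let $\Delta$ be the subgroup generated by a sequence $s_1,s_2,\ldots$. The compactly supported signed measures on $H$ form an algebra under convolution. Let $I(\Delta)$ be the left ideal generated by the measures $\delta_{s_i}-\delta_e$. It contains $\delta_\gamma-\delta_e$ for every $\gamma\in\Delta$, so it depends only on $\Delta$.

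We write $\theta\equiv\theta'$ when $\theta-\theta'\in I(\Delta)$. In particular, $\theta*\delta_\gamma\equiv\theta$ for $\gamma\in\Delta$. We say that $a\in H$ *fixes* $\theta$ if $\delta_a*\theta\equiv\theta$. The elements that fix $\theta$ form a subgroup.

The goal of this section is the following.

**Proposition 5.1.** *Assume (3.2), and let $\Gamma$ be a countable dense subgroup of $G$. Then there is a compactly supported probability measure that is fixed, modulo $I(\Gamma)$, by every element of $G$.*

For totally disconnected groups, this is closely related to the absorbing measures of Björklund, Hartman and Oppelmayer [5].

We begin with a dual description of $I(\Delta)$. Choose increasing compact sets $E_k$ whose interiors cover $H$. For $f\in C(H)$, put
$$[f]_k:=\max_{i\le k}\sup_{x\in E_k}|f(xs_i)-f(x)|.$$
Let $B_k$ be the set of compactly supported signed measures $\theta$ such that $|\int f\,d\theta|\le k[f]_k$ for all $f\in C(H)$. By the Hahn–Banach and Riesz theorems, every $\theta\in B_k$ has the form
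$$\theta=\sum_{i\le k}\theta_i*(\delta_{s_i}-\delta_e),\qquad\operatorname{supp}\theta_i\subset E_k,\quad\|\theta_i\|\le k.\tag{5.1}$$
Hence $I(\Delta)=\bigcup_kB_k$. Note also that, as $x$ ranges over a compact set, the sets $\delta_x*B_k$ lie in a single $B_{k'}$.

**Lemma 5.2.** *Suppose that a closed subgroup $A$ of $H$ fixes $\kappa$.*

1. *As $a$ ranges over a compact subset of $A$, the measures $\delta_a*\kappa-\kappa$ lie in a single $B_k$.*
2. *If two compactly supported probability measures $\rho,\rho'$ have the same image in $H/A$, then $\rho*\kappa\equiv\rho'*\kappa$.*

*Proof.* The closed sets $A_k:=\{a\in A:\delta_a*\kappa-\kappa\in B_k\}$ cover $A$. By Baire's theorem, one of them has interior in $A$. Finitely many of its left translates cover any given compact subset of $A$. Part 1 now follows from the identity
$$\delta_{ba}*\kappa-\kappa=\delta_b*(\delta_a*\kappa-\kappa)+(\delta_b*\kappa-\kappa).$$

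For part 2, choose a Borel section $\sigma:H/A\to H$ that maps compact sets to relatively compact sets. By part 1, the measures $\delta_x*\kappa-\delta_{\sigma(xA)}*\kappa$ lie in a single $B_k$ as $x$ ranges over the supports of $\rho$ and $\rho'$. Integrate with respect to each of the two measures. ∎

The next lemma is the Solovay–Kitaev construction [7], with a bound on the partial products. Let $H$ be a connected Lie group with a left-invariant Riemannian distance $d$. Write $B(r)$ for the closed ball of radius $r$ about $e$.

**Lemma 5.3.** *Suppose that the Lie algebra of $H$ is perfect, that $\Delta$ is dense, and that $R\ge1$. There are a finite symmetric set $S\subset\Delta$ and constants $C,a$ with the following property. For $0<\varepsilon<1/2$, every $g\in B(R)$ is within $\varepsilon$ of a word in $S$ whose length is at most $C\log^a(1/\varepsilon)$ and whose prefixes all lie in $B(C)$.*

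*Proof.* Choose a basis of the Lie algebra of the form $[Y_i,Z_i]$, $1\le i\le r$. By the Campbell–Hausdorff formula, for small $\varepsilon$ every element of $B(\varepsilon)$ is within $C\varepsilon^{3/2}$ of a product $\prod_{i\le r}[a_i,b_i]$ with $a_i,b_i\in B(C\sqrt\varepsilon)$. The differential of the commutator map is $O(\sqrt\varepsilon)$ there. So moving each $a_i$ and $b_i$ by at most $\varepsilon$ moves the product by $O(\varepsilon^{3/2})$. Choose $\varepsilon_0$ so small that, for $\varepsilon\le\varepsilon_0$, the total error is at most $\varepsilon^{5/4}$ and $C\sqrt\varepsilon\le1$.

Put $\varepsilon_{j+1}:=\varepsilon_j^{5/4}$, and let $S$ come within $\varepsilon_0$ of every point of $B(R)$. We claim that every $g\in B(R)$ is within $\varepsilon_j$ of a word of length at most $(4r+1)^j$ whose prefixes lie in $B(d(e,g)+c_j)$. Here $c_0=\varepsilon_0$ and $c_{j+1}=c_j+C\sqrt{\varepsilon_j}$.

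This is clear for $j=0$. Given such a word $w$ at stage $j$, apply the first paragraph to $w^{-1}g$. Replace $a_i,b_i$ by their stage $j$ words $a_i',b_i'$, and form $w\prod_i[a_i',b_i']$. The length and the error are as claimed. Every new prefix is the product of $w$, at most $4r$ elements of $B(C\sqrt{\varepsilon_j})$, and a prefix of some $a_i'$ or $b_i'$. This proves the claim. The lemma follows because $\sup_jc_j<\infty$ and $\log(1/\varepsilon_j)$ grows geometrically. ∎

We deduce that smooth functions of mean zero lie in $I(\Delta)$. For compact semisimple groups, compare Dolgopyat [8].

**Lemma 5.4.** *Under the hypotheses of Lemma 5.3, any two probability measures with smooth, compactly supported densities are congruent.*

*Proof.* The group $H$ is unimodular because it is perfect. Let $\psi$ be the difference of the two densities, with support in $B(R)$. By Lemma 5.3, there is a $k$ with the following property. Every point of $B(R+1)$ is within $\varepsilon$ of some $\gamma$ such that
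$$\sup_{x\in B(1)}|f(x\gamma)-f(x)|\le C\log^a(1/\varepsilon)\,[f]_k\qquad\text{for all }f\in C(H).\tag{5.2}$$

Choose smooth probability densities $\eta_j$ supported in $B(2^{-j})$, with $\|\nabla\eta_j\|_1\le C2^j$. Put $T_jf(y):=\int\eta_j(x)f(xy)\,dx$. Fix $f\in C(H)$ and $J\ge1$. Define $u_{J+1}:=f$ and $u_j:=T_ju_{j+1}$ for $1\le j\le J$. Let $o_j$ be the oscillation of $u_j$ on $B(r_j)$, where $r_j:=R+\sum_{1\le i<j}2^{-i}$.

Differentiating the kernel gives $|\nabla u_j|\le C2^jo_{j+1}$ on $B(r_j)$. Every point of $B(r_j)$ is joined to some $\gamma$ as in (5.2) by a path in $B(r_j)$ of length at most $2\varepsilon$. Moreover, $u_j$ is an average of the functions $f(x\,\cdot)$ over $x\in B(1)$, so (5.2) bounds $|u_j(\gamma)-u_j(e)|$. Taking $\varepsilon=c2^{-j}$ with $c$ small, we obtain
$$o_j\le Cj^a[f]_k+\tfrac12o_{j+1}.$$
Iteration gives
$$o_j\le Cj^a[f]_k+2^{j-J-1}\operatorname{osc}_{B(R+1)}f .$$

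The function $\psi-T_j^*\psi$ has integral zero, support in $B(r_{j+1})$, and $L^1$ norm $O(2^{-j})$. Therefore,
$$\Big|\int\psi f\Big|=\Big|\int\psi u_1+\sum_{j=1}^J\int(\psi-T_j^*\psi)u_{j+1}\Big|\le C[f]_k+CJ2^{-J}\operatorname{osc}_{B(R+1)}f.$$
The constant does not depend on $f$ or $J$. Let $J\to\infty$. ∎

Now let $H$ be any connected, simply connected Lie group, and let $\Delta$ be a countable dense subgroup. We define a class $\mathcal C(H,\Delta)$ of compactly supported probability measures by induction on $\dim H$.

- If $H$ is perfect, the class consists of the measures with smooth densities. For the trivial group, this means $\delta_e$.
- Otherwise $A:=[H,H]$ is closed and simply connected, and $H/A\cong\mathbf R^d$. Also $\Delta\cap A\supset[\Delta,\Delta]$ is dense in $A$. The class consists of all $\rho*\kappa$ with $\kappa\in\mathcal C(A,\Delta\cap A)$. Here $\rho$ is any compactly supported probability measure on $H$ that projects to Haar measure on $\mathbf R^d/Z$, for some lattice $Z$ contained in the image of $\Delta$.

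The class is nonempty, is stable under left translations, and increases with $\Delta$. An automorphism $\beta$ of $H$ maps $\mathcal C(H,\Delta)$ onto $\mathcal C(H,\beta\Delta)$.

**Lemma 5.5.** *All members of $\mathcal C(H,\Delta)$ are congruent modulo $I(\Delta)$. In particular, $H$ fixes each of them.*

*Proof.* The perfect case is Lemma 5.4. Otherwise, consider two members $\rho*\kappa$ and $\rho'*\kappa'$, with lattices $Z$ and $Z'$. By induction, $\kappa\equiv\kappa'$ and $A$ fixes $\kappa$. Conjugation by $\gamma\in\Delta$ preserves $\mathcal C(A,\Delta\cap A)$, so
$$\delta_\gamma*\kappa\equiv\delta_\gamma*\kappa*\delta_{\gamma^{-1}}\equiv\kappa .$$
Thus the preimages of $Z$ and $Z'$ in $H$ are closed subgroups that fix $\kappa$. The measure $\rho*\rho'$ projects to Haar measure on both $\mathbf R^d/Z$ and $\mathbf R^d/Z'$. Two applications of Lemma 5.2(2) give
$$\rho*\kappa\equiv\rho*\rho'*\kappa\equiv\rho'*\kappa\equiv\rho'*\kappa'.\qquad∎$$

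*Proof of Proposition 5.1.* Let $K$ be as in (3.3), and let $\mathrm{pr}:H\to G^\circ$ be the universal cover. For an open subgroup $L$ of $K$, write $m_L$ for its Haar probability measure and put
$$\Delta_L:=\{x\in H:\mathrm{pr}(x)L\cap\Gamma\ne\varnothing\}.$$
This is a countable dense subgroup of $H$, because $G^\circ L$ is open. Define
$$\phi_L:=\mathrm{pr}(\kappa)*m_L,\qquad\kappa\in\mathcal C(H,\Delta_L).$$
If $\gamma\in\mathrm{pr}(x)L$, then $\delta_{\mathrm{pr}(x)}*m_L=m_L*\delta_\gamma$. Hence $\theta\mapsto\mathrm{pr}(\theta)*m_L$ maps $I(\Delta_L)$ into $I(\Gamma)$. By Lemma 5.5, the class of $\phi_L$ does not depend on $\kappa$, and $G^\circ L$ fixes it.

Suppose that $\gamma\in\Gamma$ and that $L$ and $\gamma L\gamma^{-1}$ are both open subgroups of $K$. Conjugation by $\gamma$ lifts to an automorphism of $H$ that maps $\Delta_L$ onto $\Delta_{\gamma L\gamma^{-1}}$. Therefore,
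$$\delta_\gamma*\phi_L\equiv\delta_\gamma*\phi_L*\delta_{\gamma^{-1}}\equiv\phi_{\gamma L\gamma^{-1}}.\tag{5.3}$$

Next, let $L'$ be open and normal in $L$. By (5.3), $\Gamma\cap G^\circ L$ fixes $\phi_{L'}$. So does the open subgroup $G^\circ L'$, and hence so does all of $G^\circ L$. Averaging over coset representatives of $L/L'$ gives $\phi_{L'}\equiv m_L*\phi_{L'}$. The last measure is a choice of $\phi_L$, since $\Delta_{L'}\subset\Delta_L$. Every open subgroup of $K$ contains an open normal subgroup of $K$, so all the measures $\phi_L$ are congruent.

Finally, let $\gamma\in\Gamma$ be arbitrary. The open subgroup $G^\circ K\cap\gamma^{-1}G^\circ K\gamma$ has the form $G^\circ L_1$. Its conjugate by $\gamma$ has the form $G^\circ L_2$, where $L_1,L_2$ are open in $K$. By (3.2), $L_i$ is the largest compact normal subgroup of $G^\circ L_i$. So $\gamma L_1\gamma^{-1}=L_2$, and (5.3) shows that $\gamma$ fixes $\phi_K$. Since $G=\Gamma G^\circ K$, the measure $\phi_K$ has the required property. ∎

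## 6. Projections

We continue to assume (3.2). We now turn Proposition 5.1 into our substitute for the projection inequality [14, Proposition 12.1].

Call a $k$-tuple $S=(s_1,\ldots,s_k)$ of elements of $U$ *good* if there is a probability measure $\phi$, supported in $U^k$, such that
$$|R_\phi f(xg)-R_\phi f(x)|\le k\sum_{i\le k}\int_{U^k}|f(xys_i)-f(xy)|\,dy\tag{6.1}$$
for all bounded Borel $f$, all $x\in G$ and all $g\in U$.

**Lemma 6.1.** *If $s_1,s_2,\ldots\in U$ generate a dense subgroup, then $(s_1,\ldots,s_k)$ is good for some $k$.*

*Proof.* Let $\phi_0$ be given by Proposition 5.1. Put $\phi:=\nu*\phi_0$ and $w:=R_{\phi_0}f$. The left side of (6.1) is at most
$$\int_U\!\int_U|w(xgy')-w(xy)|\,dy'\,dy\le\int_{U^3}R_\nu|R_zw-w|(x)\,dz,$$
where we substituted $z=y^{-1}gy'$. By Lemma 5.2(1) and (5.1), there is an $l$ such that, for every $z\in U^3$,
$$R_\nu|R_zw-w|\le\sum_{i\le l}R_{\nu*|\theta_{z,i}|}\,|R_{s_i}f-f|.$$
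Here each $\nu*|\theta_{z,i}|$ has a density bounded by $l\mathbf 1_{UE_l}$. This gives (6.1) for large $k$. ∎

Fix a good $k$-tuple $S$ and its measure $\phi$. For a bounded, compactly supported probability density $\pi$, define
$$\bar\pi:=R_\omega R_\phi\pi,\qquad\ell_\pi:=R_{\check\phi}R_\omega\log\bar\pi,\qquad\mathcal D_S(\pi):=\sum_{i\le k}\|R_{s_i}\sqrt\pi-\sqrt\pi\|_2^2 .$$
Then $\bar\pi$ is a probability density with $0<\bar\pi\le1$ and a finite first moment. By (3.4), $|R_g\log\bar\pi-\log\bar\pi|\le C$ for $g\in U$. In particular, $\log\bar\pi$ grows at most linearly, so $\ell_\pi$ is well defined.

**Proposition 6.2 (Energy inequality).** *There is a constant $C$, depending only on $G$, $U$ and $k$, such that for all $g\in U$,*
$$\|R_g\sqrt{\bar\pi}-\sqrt{\bar\pi}\|_2^2\le C\mathcal D_S(\pi),\tag{6.2}$$
$$\int|R_g\ell_\pi-\ell_\pi|^2\,\pi\,dm\le C\mathcal D_S(\pi),\qquad|R_g\ell_\pi-\ell_\pi|\le C.\tag{6.3}$$

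*Proof.* Put $J:=R_\omega\sum_i|R_{s_i}\sqrt\pi-\sqrt\pi|^2$, so that $\int J\,dm=\mathcal D_S(\pi)$. By (3.4), the functions $R_\omega\pi$ and $R_\omega R_{s_i}\pi$ are comparable to $\bar\pi$. So (6.1), Lemma 3.2 and the Cauchy–Schwarz inequality give
$$|R_g\bar\pi-\bar\pi|\le CR_\omega\sum_i|R_{s_i}\pi-\pi|\le C\sqrt{J\bar\pi}.\tag{6.4}$$
Square, divide by $\bar\pi$ and integrate to obtain (6.2).

Let $r:=J/\bar\pi$. By (3.4), $r(x)\asymp r(xg)$ and $\bar\pi(x)\asymp\bar\pi(xg)$ for $g\in U$. Hence (6.4) yields
$$|R_g\log\bar\pi-\log\bar\pi|\le C\sqrt r\le CR_\nu\sqrt r .$$
Apply Lemma 3.2 to $w=\log\bar\pi$, with $E$ the closure of $U^{k+1}$. This gives
$$|R_g\ell_\pi-\ell_\pi|^2\le C(R_\omega\sqrt r)^2\le CR_\omega r .$$
The first part of (6.3) follows because $\int\pi\,R_\omega r\,dm=\int r\,R_\omega\pi\,dm\le C\int J\,dm$. The second part is Lemma 3.2 with $v$ constant. ∎

## 7. The entropy of a bridge

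For a probability density $\rho$, write $\operatorname{Ent}(\rho):=-\int\rho\log\rho\,dm$. We use the forward and backward relative entropies of a bridge, in the manner of Föllmer [9]. The control of entropy growth by energy goes back to Nash [18].

**Proposition 7.1.** *Assume (3.2). Let $\mu$ be admissible, with $\mu(U)=1$ and $\mu\{e\}\ge1/2$. There is a constant $C$ with the following property. For every $n\ge1$, with $h:=\log(1/\mathscr E_n(\mu))$, there is a probability density $\rho\le1$ such that*
$$\operatorname{Ent}(\rho)\le C(1+h),\qquad\sup_{g\in U}\|R_g\sqrt\rho-\sqrt\rho\|_2^2\le Ch/n.$$

*Proof. Step 1 (the bridge).* Put $f_j:=R_\mu^j\mathbf 1_U$ and $Z:=\mathscr E_n(\mu)$. Define
$$\pi_j(x):=\frac{f_j(x)f_{2n-j}(x)}Z,\qquad q_j(x,g):=\frac{f_j(x)f_{2n-j-1}(xg)}Z .$$
By the symmetry of $\mu$, $q_j$ is a probability density with respect to $m\otimes\mu$. Under it, $x$ has density $\pi_j$ and $xg$ has density $\pi_{j+1}$.

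The relative entropy of $q_j$ with respect to $\pi_j(x)$ is
$$\int\pi_{j+1}\log f_{2n-j-1}\,dm-\int\pi_j\log f_{2n-j}\,dm .$$
Its relative entropy with respect to $\pi_{j+1}(xg)$ is
$$\int\pi_j\log f_j\,dm-\int\pi_{j+1}\log f_{j+1}\,dm .$$
These integrals are finite because the $f_j$ are bounded and compactly supported. Summed over $0\le j<2n$, each expression telescopes to
$$-\int\pi_0\log f_{2n}\,dm=h+\operatorname{Ent}(\pi_0)\le h.$$
Here we used that $\pi_0=\pi_{2n}$ is carried by $U$, and that $m(U)=1$.

Let $\|\cdot\|$ denote the norm of $L^2(m\otimes\mu)$, and put
$$\varepsilon_j:=\big\|\sqrt{q_j}-\sqrt{\pi_j(x)}\big\|+\big\|\sqrt{q_j}-\sqrt{\pi_{j+1}(xg)}\big\| .$$
Relative entropy dominates the squared $L^2$ distance between square roots. Therefore,
$$\sum_{j<2n}\varepsilon_j^2\le4h.\tag{7.1}$$
We have $\|\sqrt{\pi_j(x)}-\sqrt{\pi_{j+1}(xg)}\|\le\varepsilon_j$. The atom at $e$ then gives $\|\sqrt{\pi_j}-\sqrt{\pi_{j+1}}\|_2\le\sqrt2\,\varepsilon_j$. It follows that
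$$\big\|\sqrt{\pi_j(xg)}-\sqrt{\pi_j(x)}\big\|\le3\varepsilon_j.\tag{7.2}$$

*Step 2 (the choice of a tuple).* An independent sequence with law $\mu$ is almost surely dense in $\operatorname{supp}\mu$. By Lemma 6.1, there is a $k$ for which the good $k$-tuples have outer $\mu^{\otimes k}$-measure $p>0$. Neither $k$ nor $p$ depends on $n$.

By (7.1) and (7.2), the $\mu^{\otimes k}$-mean of $\sum_j\mathcal D_S(\pi_j)$ is at most $36kh$. Markov's inequality therefore provides a good tuple $S$ with
$$\sum_{j<2n}\mathcal D_S(\pi_j)\le72kh/p.\tag{7.3}$$
We use this tuple to define $\bar\pi_j$. It may depend on $n$, but the constant in Proposition 6.2 does not.

*Step 3 (entropy increments).* Put $\zeta(x,g):=\ell_{\pi_j}(x)-\ell_{\pi_j}(xg)$. By Gibbs's inequality,
$$\operatorname{Ent}(\bar\pi_{j+1})\le-\int\bar\pi_{j+1}\log\bar\pi_j\,dm=-\int\pi_{j+1}\ell_{\pi_j}\,dm .$$
Since $\operatorname{Ent}(\bar\pi_j)=-\int\pi_j\ell_{\pi_j}\,dm$, we obtain
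$$\operatorname{Ent}(\bar\pi_{j+1})-\operatorname{Ent}(\bar\pi_j)\le\int q_j\zeta\,d(m\otimes\mu).$$

Write $u:=\sqrt{\pi_j(x)}$, $\sqrt{q_j}=u+a$ and $\sqrt{\pi_j(xg)}=u+b$. Then $\|a\|\le\varepsilon_j$ and $\|b\|\le3\varepsilon_j$. The involution $(x,g)\mapsto(xg,g^{-1})$ preserves $m\otimes\mu$ and $u(u+b)$, and it changes the sign of $\zeta$. Hence $\int u(u+b)\zeta=0$. Subtracting this integral and using (6.3), we find that
$$\int q_j\zeta=\int(2a-b)u\zeta+\int a^2\zeta\le5\varepsilon_j\|u\zeta\|+C\varepsilon_j^2\le C\big(\varepsilon_j^2+\mathcal D_S(\pi_j)\big).$$

By (3.4), $\bar\pi_0(e)\ge cR_\nu\pi_0(e)=c$, and so $-\log\bar\pi_0(x)\le C(1+|x|)$. The first moment of $\bar\pi_0$ is bounded in terms of $k$. Thus $\operatorname{Ent}(\bar\pi_0)\le C$. Now (7.1) and (7.3) give $\operatorname{Ent}(\bar\pi_j)\le C(1+h)$ for every $j\le2n$.

By (7.3), some $j$ satisfies $\mathcal D_S(\pi_j)\le Ch/n$. Take $\rho:=\bar\pi_j$ and apply (6.2). ∎

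## 8. An abstract lower bound

The following is the usual test function bound, with one extra smoothing to allow for singular measures.

**Proposition 8.1.** *Let $\mu$ be a symmetric probability measure with $\mu(U)=1$. Suppose that $F\in L^1\cap L^2$ satisfies $\|F\|_2=1$ and $\sup_{g\in U}\|R_gF-F\|_2^2\le\lambda\le1/36$. Then*
$$\mathscr E_n(\mu)\ge\frac{\exp(-72\lambda n)}{4\|F\|_1^2}.$$

*Proof.* Put $F':=R_\nu F$. Then $\|F'-F\|_2\le\sqrt\lambda$. Hence $\|F'\|_2\ge1/2$, and $\|R_gF'-F'\|_2\le3\sqrt\lambda$ for $g\in U$. Therefore,
$$\langle(I-R_\mu)F',F'\rangle=\tfrac12\int\|R_gF'-F'\|_2^2\,\mu(dg)\le18\lambda\|F'\|_2^2 .$$
The spectral theorem and Jensen's inequality give
$$\|R_\mu^nF'\|_2^2\ge\tfrac14(1-18\lambda)^{2n}\ge\tfrac14\exp(-72\lambda n).$$
On the other hand, $\mu^n*\nu$ has density $y\mapsto R_\mu^n\mathbf 1_U(y^{-1})$. So Young's inequality gives $\|R_\mu^nF'\|_2^2\le\|F\|_1^2\,\mathscr E_n(\mu)$. ∎

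## 9. Proofs of the main theorems

*Proof of Theorem 2.1.* As explained in Section 3, we may assume (3.2) and $\mu(U)=\mu'(U)=1$. Put $\tilde\mu:=(\delta_e+\mu)/2$. Expand $R_{\tilde\mu}^{2n}$ by the binomial theorem and discard the odd powers, whose contributions are nonnegative. Since the energy is nonincreasing in time, this gives $\mathscr E_n(\tilde\mu)\ge\frac12\mathscr E_n(\mu)$.

Apply Proposition 7.1 to $\tilde\mu$, and let $M:=C(1+h)$ be the resulting bound on $\operatorname{Ent}(\rho)$. Since $\rho\le1$, Markov's inequality shows that $\{\rho\ge\exp(-2M)\}$ carries at least half of the mass of $\rho$. Hence the function
$$F_0:=\big(\sqrt\rho-\tfrac12\exp(-M)\big)_+$$
satisfies $\|F_0\|_2^2\ge1/8$ and $F_0\le2\exp(M)\rho$. For $F:=F_0/\|F_0\|_2$, it follows that
$$\|F\|_1^2\le32\exp(2M),\qquad\sup_{g\in U}\|R_gF-F\|_2^2\le\lambda:=8Ch/n.$$

If $\lambda\le1/36$, then Proposition 8.1 gives $\mathscr E_n(\mu')\ge\exp(-C'(1+h))$. Otherwise $h\ge cn$, and the same bound follows from (3.1). In both cases,
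$$\mathscr E_n(\mu')\ge c\,\mathscr E_n(\mu)^{C'} .$$
Exchange $\mu$ and $\mu'$, and apply Lemma 3.1. ∎

*Proof of Theorem 2.2.* For the lower bound, take $F$ proportional to $(r-|x|)_+$, where $r:=\lceil\sqrt n\rceil$. Since $V(n)\asymp n^D$, Proposition 8.1 applies for large $n$, with $\lambda=C/n$ and $\|F\|_1^2\le V(r)$. Thus $\mathscr E_n(\mu)\ge cn^{-D/2}$.

For the upper bound we use Lindeberg's replacement method with a corrector. Correctors were used for densities by Alexopoulos [1]. We may assume that $G$ is noncompact.

*Step 1 (structure).* By Losert's theorem [16], the quotient of $G$ by a compact normal subgroup is a closed cocompact subgroup of $N\rtimes Q$. Here $N$ is a simply connected nilpotent Lie group and $Q$ is a compact group of automorphisms of $N$. We replace $G$ by this quotient. The group $N$ also has growth of degree $D$.

The group $G$ acts on $N$ by $g\cdot y=b_g\,q_g(y)$, with $b_g\in N$ and $q_g\in Q$. We replace $Q$ by the closure of $\{q_g:g\in G\}$. For a measure $\theta$ on $N$, put
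$$T\theta:=\int g_*\theta\,\mu(dg).$$
The action preserves Haar measure, so $T$ is also a positive operator on densities.

Let $(\mathfrak n_j)$ be the lower central series of the Lie algebra of $N$. For $j=1,2$, choose a $Q$-invariant complement $V_j$ of $\mathfrak n_{j+1}$ in $\mathfrak n_j$, with a $Q$-invariant inner product. Let $\xi_j(y)$ be the component of $\log y$ in $V_j$. Then $\xi_1$ is additive, and
$$\xi_2(yy')=\xi_2(y)+\xi_2(y')+\tfrac12[\xi_1(y),\xi_1(y')]\pmod{\mathfrak n_3}.\tag{9.1}$$

The induced action on $V_1$ is the isometric action $g\cdot v=\xi_1(b_g)+q_gv$. The nonnegative quadratic function $v\mapsto\int|g\cdot v-v|^2\mu(dg)$ attains its minimum. By the symmetry of $\mu$, its gradient is $-4\int(g\cdot v-v)\,\mu(dg)$. After conjugating $G$ by an element of $N$, we may therefore assume that $\int\xi_1(b_g)\,\mu(dg)=0$.

*Step 2 (the corrector).* For a compactly supported signed measure $\theta$ on $N$, put
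$$\mathbf M(\theta):=\int(\xi_1\otimes\xi_1,\ \xi_2)\,d\theta\ \in\ \operatorname{Sym}^2V_1\oplus V_2 .$$
Let $P:=\int q_g\,\mu(dg)$ act on this space. Suppose that $\theta$ has mass one and $\int\xi_1\,d\theta=0$. Then the same holds for $T\theta$, and (9.1) gives
$$\mathbf M(T\theta)=\mathbf M(T\delta_e)+P\,\mathbf M(\theta).\tag{9.2}$$

The average of $\mathbf M(T\delta_e)$ over $Q$ has the form $(\Sigma,0)$. Indeed, $\xi_2(b_{g^{-1}})=-q_g^{-1}\xi_2(b_g)$ and $\mu$ is symmetric.

Moreover, $\Sigma$ is positive definite. Its range is $Q$-invariant and contains $\xi_1(b_g)$ for all $g\in\operatorname{supp}\mu$, hence for all $g\in G$. By cocompactness, these vectors come within a bounded distance of every point of $V_1$. So the range is $V_1$.

The operator $I-P$ is self-adjoint, and its kernel consists of the $Q$-invariant vectors. Thus $\mathbf M(T\delta_e)-(\Sigma,0)=(I-P)A$ for some $A$. The function $1$ and the coordinates of $\xi_1$ and of $(\xi_1\otimes\xi_1,\xi_2)$ are linearly independent. So there is a finitely supported signed measure $\theta$ of mass one, with $\int\xi_1\,d\theta=0$ and $\mathbf M(\theta)=A$. By (9.2),
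$$\mathbf M(T\theta-\theta)=(\Sigma,0).\tag{9.3}$$

*Step 3 (one replacement).* Write $\Sigma=2\sum_iY_i\otimes Y_i$, where $(Y_i)$ is a basis of $V_1$. These vectors generate the Lie algebra. Let $p_t$ be the heat kernel of the sub-Laplacian $\sum_iY_i^2$ on $N$. It is invariant under inversion and under $Q$. In particular, $T(\eta*p_t)=(T\eta)*p_t$ for every finite measure $\eta$.

We use Varopoulos's estimates [22, Section IV.4]. If $d$ is the sub-Riemannian distance from $e$, then for $t\ge1$ and $j\ge0$,
$$|Y_{i_1}\cdots Y_{i_j}p_t|\le C_jt^{-(D+j)/2}\exp\Big(-\frac{d^2}{C_jt}\Big),\qquad p_t\ge C^{-1}t^{-D/2}\exp\Big(-\frac{Cd^2}t\Big).$$
By inversion, the same bounds hold for the derivatives $\hat Yf(w):=\frac d{ds}f(\exp(-sY)w)|_{s=0}$, and $\partial_tp_t=\sum_i\hat Y_i^2p_t$. An element of $\mathfrak n_j$ is a combination of brackets of length at least $j$ in the $Y_i$. So each derivative along $\mathfrak n_j$ gains a factor $t^{-j/2}$.

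Apply Taylor's formula to $s\mapsto p_t(\exp(-s\log y)w)$. For a sufficiently large constant $L\ge2$, and uniformly for $y$ in a compact set,
$$\delta_y*p_t=p_t+\Big(\widehat{\xi_1(y)}+\widehat{\xi_2(y)}+\tfrac12\widehat{\xi_1(y)}^{\,2}\Big)p_t+O(t^{-3/2})\,p_{Lt}.$$
Integrate against $T\theta-\theta$ and use (9.3). This gives
$$(T\theta-\theta)*p_t=\partial_tp_t+O(t^{-3/2})\,p_{Lt}.$$
The bounds on $\partial_t^2p_t$ and $\hat Y\partial_tp_t$ give the same expansion for $\theta*(p_{t+1}-p_t)$. Hence, for $t\ge1$,
$$|T(\theta*p_t)-\theta*p_{t+1}|\le Ct^{-3/2}p_{Lt},\qquad|\theta*p_t-p_t|\le Ct^{-1/2}p_{Lt}.\tag{9.4}$$

*Step 4 (iteration).* Put $a(n,t):=\|T^np_t\|_\infty$ and $b(n,t):=\|T^n(\theta*p_t)\|_\infty$. Since $T^np_t=(T^n\delta_e)*p_t$, the semigroup property shows that $a(n,t)$ is nonincreasing in $t$.

Apply the positive operator $T^n$ to (9.4). The second inequality gives a $t_0\ge1$ such that $a/2\le b\le2a$ for all $n$ and all $t\ge t_0$. For such $t$, the first inequality gives
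$$b(n+1,t)\le b(n,t+1)+Ct^{-3/2}a(n,Lt)\le(1+2Ct^{-3/2})\,b(n,t+1).$$
The errors are summable, so
$$a(n,t_0)\le C\,b(0,t_0+n)\le C\|p_{t_0+n}\|_\infty\le Cn^{-D/2}.$$

Finally, $T^n\delta_e$ is the law of $b_{X_n}$. If $X_n\in xW$, then $b_{X_n}\in b_xE$, where $E:=\{q(b_w):q\in Q,\ w\in W\}$ is compact. Therefore,
$$\mu^n(xW)\,\inf_{E^{-1}}p_{t_0}\le\big((T^n\delta_e)*p_{t_0}\big)(b_x)\le Cn^{-D/2}.\qquad∎$$

*Proof of Corollary 2.3.* If two independent copies $X_n,X_n'$ lie in $xW$, then $X_n^{-1}X_n'\in W^{-1}W$. The measure $\nu$ is admissible, so Theorem 2.1 gives
$$\sup_x\mu^n(xW)^2\le\mu^{2n}(W^{-1}W)\le C\,\|d\nu^{2n}/dm\|_\infty^{1/C}.\tag{9.5}$$
We use two bounds for densities [12, 22]. First, $\|d\nu^n/dm\|_\infty=O(n^{-A/2})$ whenever $V(n)\ge cn^A$. Second, $\|d\nu^n/dm\|_\infty=O(\exp(-c'n^{\alpha/(\alpha+2)}))$ under the hypothesis of part 2. The second bound and (9.5) prove part 2.

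For part 1, suppose first that $G$ has polynomial growth. Its degree is then at least $D$, and Theorem 2.2 applies. Otherwise the first bound holds for every $A$, and the right side of (9.5) decays faster than every power of $n$. ∎
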